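\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rvec}{\mathbb{R}_{\mathrm{Vec}}}
\newcommand{\dimcm}{\dim_{\mathrm{CM}}}
\newcommand{\dimca}{\dim_{\mathrm{CA}}}
\newcommand{\dimh}{\dim_{\mathrm{H}}}
\newcommand{\cB}{\overline{B}}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\bd}{Bd}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}
\title{Dense images of cartesian powers and the coarse dimension of definable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E \subseteq \R^n$ have coarse Assouad dimension $s > 0$.
Then some linear image of $E^k$ is dense in a Euclidean space of dimension at least $(\lceil s \rceil - o(1))k$, and the coefficient $\lceil s \rceil$ is optimal.
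Consequently, if $E$ is closed and has topological dimension less than $s$, then the expansion of the ordered real vector space by $E$ defines all bounded Borel sets.
This proves a strong form of a conjecture of Walsberg.
The same conclusion holds for arbitrary $E$ whenever $s$ differs from the asymptotic dimension of $E$, in particular whenever $s$ is not an integer.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Give $\R^n$ the supremum norm, and write $B(x,r)$ and $\cB(x,r)$ for the open and closed balls.
For bounded $X \subseteq \R^n$ let $\mathscr{M}(r,X)$ be the least size of a cover of $X$ by open balls of radius $r$.
The \textbf{coarse Minkowski dimension} of a nonempty $E \subseteq \R^n$ is
$$ \dimcm(E) := \limsup_{R \to \infty} \frac{\log \mathscr{M}(1, E \cap B(0,R))}{\log R}. $$
The \textbf{coarse Assouad dimension} $\dimca(E)$ is the infimum of those $s \geq 0$ for which there is a $C$ such that
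$$ \mathscr{M}(r, E \cap B(x,R)) \leq C (R/r)^s \quad \text{for all} \quad x \in \R^n \text{ and } 1 \leq r \leq R. $$
This is the usual Assouad dimension with the scales below one ignored.
We always have $\dimcm(E) \leq \dimca(E) \leq n$, and the first inequality may be strict.
For instance $\{ i 2^{2^j} : i,j \in \N,\ 1 \leq i \leq j \}$ has coarse Minkowski dimension zero and coarse Assouad dimension one.

\medskip\noindent
Walsberg~\cite[Theorem 1.1]{W} proved that if $E \subseteq \R$ and $\dimcm(E) > 0$, then $T(E^k)$ is dense in $\R$ for some $k$ and some linear $T : \R^k \to \R$.
We weaken the hypothesis, allow any ambient dimension, and find the asymptotically best dimension for the target space.

\begin{Thm}\label{thm:dense}
Suppose $E \subseteq \R^n$, $d \geq 1$ is an integer, and $\dimca(E) > d-1$.
Fix $0 < \varepsilon < 1$.
Then for every sufficiently large $k$ there are an integer $m \geq (d - \varepsilon)k$ and a linear $T : \R^{nk} \to \R^m$ such that $T(E^k)$ is dense in $\R^m$.
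\end{Thm}

\noindent
Thus if $E \subseteq \R$ has positive dimension, however small, then $E^k$ has a dense linear image in a space of dimension $(1-o(1))k$.
The coefficient $d$ is optimal for each value of $\dimca(E)$ in $(d-1,d]$, since each such value is taken by a subset of $\R^d$, and for these sets $m \leq dk$.
The example $E = \R^{d-1}$ shows that the strict inequality in the hypothesis is needed, and $E = \Z^d$ shows that we cannot take $\varepsilon = 0$.
We do not know whether the loss $\varepsilon k$ can be replaced by a constant depending on $E$.

\medskip\noindent
We turn to definability.
Let $\rvec := (\R,<,+,0,(x \mapsto \lambda x)_{\lambda \in \R})$.
Parameters are allowed in all definitions, and $\dim$ denotes topological dimension.
Hieronymi and Tychonievich~\cite{HT} showed that $(\rvec,\Z)$ defines all bounded Borel sets, by which we mean all bounded Borel subsets of all Euclidean spaces.
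Fornasiero, Hieronymi, and Walsberg~\cite{FHW} obtained the same conclusion for $(\rvec,E)$ when $E$ is closed and the Hausdorff dimension of $E$ exceeds $\dim E$.
Walsberg~\cite{W} conjectured that it also holds when $E \subseteq \R^n$ is closed and $\dim E < \dimcm(E)$, and proved this when $\dim E = 0$.
We are not aware of any later progress.
The conjecture is contained in our second theorem.

\begin{Thm}\label{thm:main}
Suppose $E \subseteq \R^n$ is nonempty and closed, and $\dim E < \dimca(E)$.
Then $(\rvec,E)$ defines all bounded Borel sets.
\end{Thm}

\noindent
Hieronymi and Miller~\cite{HM} proved the corresponding statement for the real field, with the usual Assouad dimension.
Over $\rvec$ the small scales have to be ignored: the set $E = \{0\} \cup \{1/j : j \geq 1\}$ has Assouad dimension one, but $(\rvec,E)$ does not define all compact sets by \cite[Theorem B]{FHW}.

\medskip\noindent
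Theorem~\ref{thm:main} compares a large-scale invariant with a local one, so it gives only an inequality for definable sets.
To get an equality we use the large-scale counterpart of topological dimension.
Gromov's \textbf{asymptotic dimension} $\asdim(E)$ is the least $e \in \N$ such that, for every $r > 0$, the set $E$ has a cover by sets of uniformly bounded diameter of which at most $e+1$ meet any one ball of radius $r$.
Call a subset of $\R^d$ \textbf{large} if it contains balls of arbitrarily large radius.

\begin{Thm}\label{thm:structure}
Suppose that an expansion $\mathcal{R}$ of $\rvec$ does not define all bounded Borel sets.
Let $X \subseteq \R^n$ be nonempty, closed, and definable in $\mathcal{R}$.
For each integer $d \geq 1$ the following are equivalent:
\begin{enumerate}
\item $\dimca(X) > d-1$,
\item $T(X)$ is large for some linear $T : \R^n \to \R^d$,
\item there is a coordinate projection $\pi : \R^n \to \R^d$ such that, for balls $B \subseteq \R^d$ of arbitrarily large radius, there is a definable $(d+1)$-Lipschitz $g : B \to X$ with $\pi \circ g = \mathrm{id}_B$,
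\item $\asdim(X) \geq d$.
\end{enumerate}
Moreover $\dimca(X) = \asdim(X)$.
\end{Thm}

\noindent
Taking closures changes neither $\dimca$ nor $\asdim$.
We therefore obtain a criterion with no topological hypothesis.

\begin{Thm}\label{thm:any}
Let $E$ be any nonempty subset of $\R^n$.
If $\dimca(E) \neq \asdim(E)$, for example if $\dimca(E)$ is not an integer, then $(\rvec,E)$ defines all bounded Borel sets.
\end{Thm}

\noindent
Theorem~\ref{thm:any} is false for coarse Minkowski dimension.
The set $\bigcup_{j \in \N} [4^j, 4^j + 2^j]$ has coarse Minkowski dimension $1/2$.
It is definable in $(\R,<,+,\cdot,2^{\Z})$, which does not define all bounded Borel sets by van den Dries~\cite{vdD}.

\medskip\noindent
Our proof of Theorem~\ref{thm:dense} ends, like that of \cite{W}, with a Baire category argument about directions at infinity.
Related arguments appear in Boshernitzan~\cite{Bo} and Lawton~\cite{La}, and the idea of asking whether a difference set avoids a cone is used in \cite{FHM,HM,W}.
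The new step is to construct the kernel of $T$ one vector at a time, taking each vector from a set of limit directions modulo the earlier ones.
A single additional vector replaces the available set of directions by a difference set in all $k$ factors simultaneously.
After a number of steps independent of $k$, the directions form an iterated sumset of nearly full dimension.
For the growth of iterated sumsets see Fraser, Howroyd, and Yu~\cite{FHY} and Feng and Wu~\cite{FW}; our estimate adapts the method of \cite{FW}.
The passage from Theorem~\ref{thm:dense} to Theorem~\ref{thm:main} follows the strategy of \cite{FHW}, which is credited there to Edgar and Miller and to Fornasiero.

\section{Metric Notions}
\noindent
Let $b \geq 2$ be an integer and $j \in \N = \{0,1,\ldots\}$.
A \textbf{$b$-adic cube of order $j$} is a set $b^j(z + [0,1)^n)$ with $z \in \Z^n$.
Given $E \subseteq \R^n$, such a cube $Q$, and $0 \leq i \leq j$, let $\mathscr{N}_i(Q)$ be the number of subcubes of $Q$ of order $i$ that meet $E$.
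The first two claims below follow directly from the definitions.

\begin{Fact}\label{fact:metric}
Let $E,F \subseteq \R^n$ be nonempty.
\begin{enumerate}
\item If $E$ lies in a neighborhood of $F$ of finite radius, then $\dimca(E) \leq \dimca(F)$ and $\asdim(E) \leq \asdim(F)$.
\item If $0 \leq s < \dimca(E)$, then for every $b$ the numbers $\mathscr{N}_i(Q) b^{-s(j-i)}$ are unbounded as $Q$, $i$, $j$ vary as above.
\item $\asdim(E) \leq \dimca(E)$.
\end{enumerate}
\end{Fact}

\noindent
For (3), let $E'$ be a maximal $1$-separated subset of $E$.
The Assouad dimension of $E'$ is at most $\dimca(E)$.
Le Donne and Rajala~\cite[Theorem 1.1]{LR} show that the Nagata dimension of any metric space is at most its Assouad dimension, and asymptotic dimension is at most Nagata dimension by definition.
Now apply (1).

\medskip\noindent
We call $W \subseteq \R^n$ a \textbf{coarse tangent} of $E$ if for every finite $S \subseteq W$ and $\delta > 0$ there are $x \in \R^n$ and $R > 1/\delta$ such that
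$$ \dist(x + Rw, E) < \delta R \quad \text{for all} \quad w \in S. $$
In this case $T(W)$ is a coarse tangent of $T(E)$ for every linear $T$.
Let $\dimh$ denote Hausdorff dimension.

\begin{Lem}\label{lem:tangent}
Every bounded coarse tangent $W$ of $E$ satisfies $\dimh(W) \leq \dimca(E)$.
If $0 < s < \dimca(E)$, then $E$ has a compact coarse tangent $W$ with $\dimh(W) \geq s$.
\end{Lem}

\noindent
This is the large-scale form of a theorem of Furstenberg~\cite{Fu} and K\"aenm\"aki, Ojala, and Rossi~\cite{KOR}.
We include the standard argument.

\begin{proof}
Suppose $W \subseteq B(0,\rho)$ is a coarse tangent, $s > \dimca(E)$, and $0 < \delta < 1$.
Let $S \subseteq W$ be $4\delta$-separated, and take $x,R$ as in the definition.
Then $E \cap B(x,(\rho+1)R)$ contains $|S|$ points at mutual distance greater than $2\delta R$, and $\delta R > 1$.
So $|S| \leq C((\rho+1)/\delta)^s$ with $C$ independent of $\delta$.
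Hence $\dimh(W) \leq s$.

Now suppose $0 < s < \dimca(E)$ and fix $J \in \N$.
By Fact~\ref{fact:metric}(2) there are $i \leq j$ and a dyadic cube $Q$ of order $j$ with $\mathscr{N}_i(Q)2^{-s(j-i)} > 2^{nJ}$.
Keeping $i$ fixed, replace $Q$ by a subcube that maximizes this quantity, and let $j$ be its order.
Since $\mathscr{N}_i(Q) \leq 2^{n(j-i)}$ we have $j - i > J$.
Pick a point of $E$ from each of the $\mathscr{N}_i(Q)$ subcubes, map $Q$ homothetically onto $[0,1)^n$, and let $\mu_J$ be the uniform probability measure on the images of these points.
By maximality, $\mu_J$ gives mass at most $2^{-sl}$ to each dyadic cube of side $2^{-l}$ with $l \leq J$.

Let $\mu$ be a weak limit of a subsequence of $(\mu_J)$, with support $W$.
Every open ball of radius $2^{-l}$ has $\mu$-measure at most $3^n 2^{-sl}$, so $\dimh(W) \geq s$.
Each open ball centered in $W$ has positive $\mu_J$-measure for all large $J$ in the subsequence.
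As the side of $Q$ exceeds $2^J$, the set $W$ is a coarse tangent of $E$.
\end{proof}

\noindent
We deduce a large-scale case of a projection theorem of Fraser~\cite{Fr}, by his method.

\begin{Lem}\label{lem:project}
Suppose $E \subseteq \R^n$, $d \geq 1$ is an integer, and $\dimca(E) > d-1$.
Then there is a linear $T : \R^n \to \R^d$ with $\dimca(T(E)) > d-1$.
\end{Lem}

\begin{proof}
Note that $d \leq n$.
Take a compact coarse tangent $W$ of $E$ with $\dimh(W) > d-1$.
The Marstrand--Mattila projection theorem \cite[Chapter 9]{Ma} gives a linear $T : \R^n \to \R^d$ with $\dimh(T(W)) = \min\{d,\dimh(W)\}$.
Apply Lemma~\ref{lem:tangent} to the coarse tangent $T(W)$ of $T(E)$.
\end{proof}

\section{Trees}
\noindent
In this section $n \geq 1$ and $b \geq 4$ are integers, and $\theta$ is the reciprocal of a positive integer.
For $G \subseteq \N$ and $j \in \N$ put
$$ \varphi_G(j) := \theta j - |\{0,\ldots,j-1\} \setminus G|, \qquad G - j := \{ i \in \N : i + j \in G \}. $$
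Say that $G$ is \textbf{full} if $\varphi_G \geq 0$.
Note that $\varphi_{G-j}(i) = \varphi_G(j+i) - \varphi_G(j)$.
If $G$ is full, then $\varphi_G$ takes values in $\theta\N$ and so attains its minimum on each final segment of $\N$.
Hence $G - j$ is full for infinitely many $j$.

\medskip\noindent
Let $\Lambda := \{1,\ldots,b^n\}$ and let $|w|$ be the length of a finite word $w$ over $\Lambda$.
A \textbf{$G$-tree} is a family $c = (c_w)$ of points of $\R^n$, indexed by these words, such that $c_\emptyset = 0$ and
\begin{enumerate}
\item[(T1)] $\| c_{we} - c_w \| \leq b^{-|w|}$ for all $w$ and all $e \in \Lambda$,
\item[(T2)] $\cB(c_w, b^{-|w|-1}) \subseteq \conv\{ c_{we} : e \in \Lambda \}$ whenever $|w| \in G$.
\end{enumerate}
These conditions are closed, so the pairs $(G,c)$ form a compact metrizable space in the product topology.
The pairs with $G$ full form a closed subspace.
Let $L(c)$ be the compact set of limits of $c$ along infinite branches.
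The limit along a branch through $w$ lies in $\cB(c_w,2b^{-|w|})$, so $L(c)$ depends continuously on $c$ in the Hausdorff metric.
The family $-c$ is also a $G$-tree.
Finally, the family $c[w]$ given by $c[w]_u := b^{|w|}(c_{wu} - c_w)$ is a $(G - |w|)$-tree, and $c_w + b^{-|w|}L(c[w])$ is the set of limits of $c$ along branches through $w$.

\begin{Lem}\label{lem:tree}
Suppose $E \subseteq \R^n$ and $\dimca(E) > n-1$.
Fix $\theta$.
If $b$ is sufficiently large, then there are a full $G$ and a $G$-tree $c$ such that $L(c)$ is a coarse tangent of $E$.
\end{Lem}

\noindent
The proof begins with the familiar pigeonhole argument for making a tree branch uniformly on each level.

\begin{proof}
Let $s := \dimca(E)$ and $\eta := \theta(s-n+1)/8$.
The children of a $b$-adic cube of order $i+1$ are its subcubes of order $i$.
There is a $C$, independent of $b$, such that at most $Cb^{s+\eta}$ children of any cube meet $E$.
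Suppose $b^\eta \geq \max\{C,4n^2\}$.
Then at most $b^{s+2\eta}$ children of any cube meet $E$, and
$$ \beta := 4n^2b^{n-1} \leq b^{n-1+\eta}. $$

By Fact~\ref{fact:metric}(2) there are arbitrarily large $J$ for which some cube $Q$, of order $i+J$ for some $i \in \N$, satisfies $\mathscr{N}_i(Q) \geq b^{(s-\eta)J}$.
Consider the subcubes of $Q$ of order at least $i$ that meet $E$.
Those of order $i+J-l$ form level $l$, and those on level $J$ are the leaves.
We prune this collection in stages $l = J-1,\ldots,0$.
At stage $l$, call a surviving cube on level $l$ \emph{rich} if it has more than $\beta$ surviving children, and \emph{poor} otherwise.
The cubes of one of these two types contain at least half of the surviving leaves.
Delete the cubes of the other type with all their subcubes, and then delete all cubes that no longer contain a leaf.
A cube on level $l$ that survives to the end loses no children after it has been classified.

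Let $G_J \subseteq \{0,\ldots,J-1\}$ be the set of levels on which the rich cubes were kept, and let $u := J - |G_J|$.
Counting the surviving leaves gives
$$ b^{(s-2\eta)J} \leq 2^{-J}\mathscr{N}_i(Q) \leq b^{(n-1+\eta)u}\, b^{(s+2\eta)(J-u)}. $$
Thus $(s-n+1)u \leq 4\eta J$, so $u \leq \theta J/2$ and $\varphi_{G_J}(J) \geq \theta J/2$.
Let $l$ minimize $\varphi_{G_J}$ on $\{0,\ldots,J\}$.
Then $\varphi_{G_J}(l) \leq 0$, and $\varphi_{G_J}$ increases by at most $\theta$ in each step, so $J - l \geq J/2$.
Replace $Q$ by a surviving cube on level $l$, $J$ by $J-l$, and $G_J$ by $G_J - l$.
We now have arbitrarily large $J$ with $\varphi_{G_J} \geq 0$ on $\{0,\ldots,J\}$.
The side $R$ of $Q$ is at least $b^J$.

We next choose a point $x(Q')$ in each surviving cube $Q'$.
If $Q'$ is poor or is a leaf, take its center.
Suppose $Q'$ is rich, let $h$ be the side of its children, and let $S$ be the set of centers of its surviving children.
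At most $nb^{n-1}$ lines parallel to a coordinate axis meet $S$.
Mark the first $2n$ and the last $2n$ points of $S$ on each of them.
At most $\beta$ points are marked, so some $z \in S$ is unmarked.
Then $\conv S$ contains the points at distance $2nh$ from $z$ in all $2n$ coordinate directions, and hence contains $\cB(z,2h)$.
Put $x(Q') := z$.
For each surviving child $Q''$ of $Q'$, the point $x(Q'')$ is within $h/2$ of the center of $Q''$.
Comparing support functions shows that the convex hull of these points $x(Q'')$ contains $\cB(z,h)$.

Let $Q_\emptyset := Q$, and for $|w| < J$ let $(Q_{we})_{e \in \Lambda}$ list the surviving children of $Q_w$, with repetitions if necessary.
Put $c^J_w := (x(Q_w) - x(Q))/R$ when $|w| \leq J$, and extend $c^J$ to be constant along each branch from length $J$ on.
Then $c^J$ is a $G_J$-tree, and
$$ \dist(x(Q) + Rc^J_w, E) \leq Rb^{-|w|} \quad \text{whenever} \quad |w| \leq J. $$
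Pass to a subsequence along which $(G_J,c^J)$ converges, say to $(G,c)$.
Then $G$ is full.
Fix $j$.
For large $J$ in the subsequence, every $y \in L(c)$ is within $3b^{-j}$ of some $c^J_w$ with $|w| = j$, and so $\dist(x(Q) + Ry,E) \leq 4b^{-j}R$.
Hence $L(c)$ is a coarse tangent of $E$.
\end{proof}

\noindent
Fix $k \geq 1$.
For $M \geq 1$ let $\mathcal{K}_M$ be the collection of subsets of $\R^{nk}$ of the form
$$ K = \prod_{l=1}^{k} \big( L(c^{l,1}) + \cdots + L(c^{l,M}) \big), $$
where all the $c^{l,t}$ are $G$-trees for one and the same full $G$.

\begin{Lem}\label{lem:class}
The collection $\mathcal{K}_M$ is compact in the Hausdorff metric.
Each $K \in \mathcal{K}_M$ has diameter at most $4M$ and has the following properties.
\begin{enumerate}
\item $K - K \in \mathcal{K}_{2M}$.
\item For each $p \in K$ there are arbitrarily small $\lambda > 0$ such that $p \in x + \lambda K' \subseteq K$ for some $x \in \R^{nk}$ and $K' \in \mathcal{K}_M$.
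\item If $M \geq 2nb^2$, then for every $J \in \N$ the set $K$ contains at least $b^{nk((1-3\theta)J-2)}$ points at mutual distance at least $b^{-J}$.
\end{enumerate}
\end{Lem}

\noindent
Claim (3) is a variant of \cite[Theorem 1.2]{FW} in which non-flatness is assumed only at most scales.
We use the Shapley--Folkman lemma \cite[Section 3.1]{Sch}: if $S_1,\ldots,S_M \subseteq \R^n$, then each point of $\sum_t \conv S_t$ can be written as $\sum_t z_t$, where $z_t \in \conv S_t$ for all $t$ and $z_t \in S_t$ for all but at most $n$ values of $t$.

\begin{proof}
Compactness, the diameter bound, and (1) follow from the remarks before Lemma~\ref{lem:tree}.
For (2), express $p$ using a branch of each of the $kM$ trees, and take a large $j$ such that $G-j$ is full.
Replace each tree $c$ by $c[w]$, where $w$ is the word of length $j$ on its branch.
This gives $K'$, with $\lambda = b^{-j}$.

It suffices to prove (3) for $k=1$.
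Let $K = L(c^1) + \cdots + L(c^M)$.
A \emph{node of level $j$} is a tuple $\mathbf{w} = (w_1,\ldots,w_M)$ of words of length $j$, and its descendants are obtained by extending these words.
Put $c_{\mathbf{w}} := \sum_t c^t_{w_t}$ and
$$ K_{\mathbf{w}} := \sum_t \big( c^t_{w_t} + b^{-j}L(c^t[w_t]) \big) \subseteq K \cap \cB(c_{\mathbf{w}}, 2Mb^{-j}). $$
These sets are nonempty and decrease on passing to descendants.

Suppose $j \in G$ and $z \in \cB(c_{\mathbf{w}}, Mb^{-j-1})$.
By (T2), $z \in \sum_t \conv\{c^t_{w_te} : e \in \Lambda\}$, and by (T1) each summand has diameter at most $2b^{-j}$.
The Shapley--Folkman lemma gives a descendant $\mathbf{w}'$ of level $j+1$ with
$$ \| z - c_{\mathbf{w}'} \| \leq 2nb^{-j} \leq Mb^{-j-2}. $$
This step can be repeated as long as the level stays in $G$.
So if $\{j,\ldots,j'-1\} \subseteq G$, then for each $z \in \cB(c_{\mathbf{w}}, Mb^{-j-1})$ there is a descendant $\mathbf{w}'$ of level $j'$ with $K_{\mathbf{w}'} \subseteq \cB(z,3Mb^{-j'})$.
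Let $z$ run through a grid of spacing $7Mb^{-j'}$ in this ball, chosen to have at least $\frac{2}{7}b^{j'-j-1} \geq b^{j'-j-2}$ points in each direction.
We obtain at least $b^{n(j'-j-2)}$ descendants of level $j'$ whose sets $K_{\mathbf{w}'}$ are at mutual distance at least $b^{-j'}$.

The set $G$ omits $u \leq \theta J$ elements of $\{0,\ldots,J-1\}$, and the remaining elements form at most $u+1$ maximal intervals.
Apply the previous paragraph to these intervals in turn, extending nodes arbitrarily across the gaps.
This yields at least $b^{n(J-u-2(u+1))} \geq b^{n((1-3\theta)J-2)}$ nonempty subsets of $K$ at mutual distance at least $b^{-J}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dense}}
\noindent
Let $N := nk$ and fix a nonempty $A \subseteq \R^N$.
We write $\langle a \rangle$ for the linear span of a tuple $a$ of vectors in $\R^N$.
A \textbf{family of rank $i$} is a nonempty $G_\delta$ subset $P$ of $(\R^N)^i$.
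For $a \in P$ let $\Gamma_P(a)$ be the set of $v \in \R^N$ such that for every $\delta > 0$ there are $a' \in P$ and $R > 1/\delta$ with
$$ \| a' - a \| < \delta \quad \text{and} \quad \dist(Rv, A + \langle a' \rangle) < \delta R. $$
Each $\Gamma_P(a)$ is invariant under multiplication by positive scalars, and $\{ (a,v) : v \in \Gamma_P(a) \}$ is closed in $P \times \R^N$.
For fixed $z$ and $r$, the condition $\dist(z, A + \langle a' \rangle) < r$ is open in $a'$.
It follows that replacing $P$ by a dense $G_\delta$ subset does not change $\Gamma_P(a)$ for $a$ in that subset.

\begin{Lem}\label{lem:baire}
Let $P$ be a family of rank $i$ and let $1 \leq q \leq N$.
Suppose that for all $a \in P$, every $q$-dimensional subspace of $\R^N$ contains a nonzero element of $\Gamma_P(a)$.
Then $A + V$ is dense in $\R^N$ for some subspace $V$ of dimension at most $i+q$.
\end{Lem}

\begin{proof}
Let $Z$ be the open set of linearly independent $q$-tuples in $\R^N$.
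The space $P \times Z$ is Polish.
By the Baire category theorem it is enough to show, for each ball $B(z,r)$ with rational center and radius, that the open set
$$ O := \{ (a,u) \in P \times Z : A + \langle a,u \rangle \text{ meets } B(z,r) \} $$
is dense.
Fix $(a,u) \in P \times Z$ and take a nonzero $v = \sum_t \xi_tu_t$ in $\Gamma_P(a)$.
Say $\xi_1 \neq 0$.
There are $a^j \to a$ in $P$, $R_j \to \infty$, and $y_j \in A + \langle a^j \rangle$ such that $y_j/R_j \to v$.
Then $v_j := (y_j - z)/R_j$ also tends to $v$.
Obtain $u^j$ from $u$ by replacing $u_1$ with $u_1 + (v_j - v)/\xi_1$.
Then $u^j \to u$ and $v_j \in \langle u^j \rangle$.
So $z = y_j - R_jv_j \in A + \langle a^j,u^j \rangle$, and $(a^j,u^j) \in O$ for large $j$.
\end{proof}

\noindent
The next lemma is the main step.
The rank increases by one, however large $k$ is.

\begin{Lem}\label{lem:step}
Let $P$ be a family of rank $i$ such that $\Gamma_P(a)$ contains a member of $\mathcal{K}_M$ for each $a \in P$.
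Then there is a family $P'$ of rank $i+1$ such that each $\Gamma_{P'}(a,p)$, $(a,p) \in P'$, contains $K - K$ for some $K \in \mathcal{K}_M$.
\end{Lem}

\noindent
The argument is modelled on the construction of Bouligand's paratingent cone, whose elements are limits of secant directions.
We use two facts from descriptive set theory.
A Borel subset of a product of Polish spaces with compact sections has a Borel uniformization, and a Borel map between Polish spaces is continuous when restricted to some dense $G_\delta$ set \cite[Theorems 28.8 and 8.38]{Ke}.

\begin{proof}
The set $\{ (a,K) \in P \times \mathcal{K}_M : K \subseteq \Gamma_P(a) \}$ is closed and has nonempty compact sections.
So there is a Borel map $a \mapsto K_a$ from $P$ to $\mathcal{K}_M$ with $K_a \subseteq \Gamma_P(a)$.
After replacing $P$ by a dense $G_\delta$ subset we may assume that this map is continuous.
Let
$$ P' := \{ (a,p) : a \in P,\ p \in K_a \}. $$
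This set is closed in $P \times \R^N$, so it is a family of rank $i+1$.

Fix $(a,p) \in P'$.
By Lemma~\ref{lem:class}(2) there are $\lambda_j \to 0$, points $x_j$, and $K_j \in \mathcal{K}_M$ with $p \in x_j + \lambda_jK_j \subseteq K_a$.
By compactness we may assume that $K_j$ converges to some $K \in \mathcal{K}_M$.
We show that $K - K \subseteq \Gamma_{P'}(a,p)$.

Let $v \in K - K$ and $\delta > 0$.
Taking $j$ large and $\lambda := \lambda_j \leq 1$, we find $p_1,p_2 \in x_j + \lambda K_j \subseteq K_a$ such that
$$ \| p_1 - p \| < \delta/2 \quad \text{and} \quad \| p_2 - p_1 - \lambda v \| < \delta\lambda/3. $$
Choose $0 < \eta < \delta\lambda/3$ so that the Hausdorff distance from $K_{a'}$ to $K_a$ is less than $\delta\lambda/3$ whenever $a' \in P$ and $\|a'-a\| < \eta$.
As $p_2 \in \Gamma_P(a)$, there are such an $a'$ and an $R > 1/\eta$ with
$$ \dist(Rp_2, A + \langle a' \rangle) < \eta R. $$
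Choose $p' \in K_{a'}$ with $\| p' - p_1 \| < \delta\lambda/3$.
Then $(a',p')$ belongs to $P'$ and is at distance less than $\delta$ from $(a,p)$.
Furthermore $\lambda R > 1/\delta$ and
$$ \dist(\lambda Rv, A + \langle a',p' \rangle) \leq R\| \lambda v - (p_2 - p') \| + \dist(Rp_2, A + \langle a' \rangle) < \tfrac{2}{3}\delta\lambda R + \eta R < \delta\lambda R. $$
Hence $v \in \Gamma_{P'}(a,p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Any linear image of a cartesian power of a linear image of $E$ is a linear image of the same power of $E$.
So by Lemma~\ref{lem:project} we may assume that $d = n$.
Choose $\theta$ with $3\theta n < \varepsilon$.
Take $b$ and $c$ as in Lemma~\ref{lem:tree}, and take $h \in \N$ with $2^h \geq 2nb^2$.
None of these depends on $k$.

Fix $k$ and let $A := E^k$.
Let $a$ be a basis of the diagonal $\{ (x,\ldots,x) : x \in \R^n \} \subseteq \R^N$.
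Then $\{a\}$ is a family of rank $n$.
Since $L(c)$ is a coarse tangent of $E$, the cone $\Gamma_{\{a\}}(a)$ contains $L(c)^k$, which belongs to $\mathcal{K}_1$.
Apply Lemma~\ref{lem:step} $h+1$ times, using Lemma~\ref{lem:class}(1) between applications.
We obtain a family $P$ of rank $n+h+1$ such that for each $a \in P$ there is a $K \in \mathcal{K}_{2^h}$ with $K - K \subseteq \Gamma_P(a)$.

Let $q := \lfloor 3\theta N \rfloor + 1$, so that $q \leq N$.
We check the hypothesis of Lemma~\ref{lem:baire}.
Suppose that $a \in P$ and that the kernel of a linear surjection $S : \R^N \to \R^{N-q}$ contains no nonzero element of $\Gamma_P(a)$.
As $\Gamma_P(a)$ is a closed cone, there is a $\gamma > 0$ with $\|S(v)\| \geq \gamma\|v\|$ for all $v \in \Gamma_P(a)$.
This applies to all $v \in K-K$, where $K$ is as above.
By Lemma~\ref{lem:class}(3), for every $J$ the bounded set $S(K)$ contains at least $b^{N((1-3\theta)J-2)}$ points at mutual distance at least $\gamma b^{-J}$.
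Comparing volumes and letting $J \to \infty$ gives $(1-3\theta)N \leq N-q$, contrary to the choice of $q$.

Lemma~\ref{lem:baire} now yields a subspace $V$ of dimension at most $3\theta nk + n + h + 2$ such that $E^k + V$ is dense.
Let $T : \R^{nk} \to \R^m$ be a linear surjection with kernel $V$.
Then $T(E^k)$ is dense and
$$ m \geq (n - 3\theta n)k - (n+h+2). $$
This is at least $(n-\varepsilon)k$ when $k$ is sufficiently large.
\end{proof}

\section{Definable sets}
\noindent
In this section $\mathcal{R}$ is an expansion of $\rvec$ that does not define all bounded Borel sets, and ``definable'' refers to $\mathcal{R}$.
An expansion of $\rvec$ that defines all compact sets defines all bounded Borel sets \cite[Section 1]{FHW}.
So by \cite[Theorem C]{FHW} the structure $\mathcal{R}$ defines no dense $\omega$-orderable set; in the language of \cite{HW} it is of type A.

\medskip\noindent
A set is $D_\Sigma$ if it is the union of a definable family $(X_{r,s})_{r,s>0}$ of compact sets that is increasing in $r$ and decreasing in $s$.
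Closed definable sets and their linear images are $D_\Sigma$.
The first two claims below are from \cite[Theorems D and E]{FHW}, and the third is from \cite[Theorem B]{HW}.

\begin{Fact}\label{fact:typeA}
Let $X \subseteq \R^n$ be $D_\Sigma$.
\begin{enumerate}
\item If $X$ has empty interior then $X$ is nowhere dense.
\item $\dim \cl(X) = \dim X$, the boundary $\bd(X)$ is nowhere dense, and $\dim T(X) \leq \dim X$ for every linear $T$.
\item A continuous definable map on a definable open set is $C^1$ on a dense open subset of that set.
\end{enumerate}
\end{Fact}

\noindent
Theorem~\ref{thm:main} is the contrapositive of the next lemma, applied to $\mathcal{R} = (\rvec,E)$.

\begin{Lem}\label{lem:upper}
Every nonempty closed definable set $X$ satisfies $\dimca(X) \leq \dim X$.
In particular, every nowhere dense definable $Z \subseteq \R^d$ satisfies $\dimca(Z) \leq d-1$.
\end{Lem}

\begin{proof}
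Suppose $\dimca(X) > \dim X$.
Theorem~\ref{thm:dense} gives $k \geq 1$, an integer $m \geq (\dim X + \frac{1}{2})k$, and a linear $T$ with $T(X^k)$ dense in $\R^m$.
But Fact~\ref{fact:typeA}(2) and the product inequality for topological dimension give
$$ m = \dim \cl(T(X^k)) = \dim T(X^k) \leq \dim X^k \leq k \dim X. $$
For the second claim apply the first to $\cl(Z)$, which has dimension at most $d-1$.
\end{proof}

\begin{Lem}\label{lem:large}
Let $d \geq 1$.
\begin{enumerate}
\item If $Y \subseteq \R^d$ is $D_\Sigma$ and $\dimca(Y) > d-1$, then $Y$ is large.
\item Suppose $U \subseteq \R^d$ is open and large, and $U_1,\ldots,U_l$ are definable open subsets of $U$ whose union is dense in $U$. Then some $U_i$ is large.
\end{enumerate}
\end{Lem}

\begin{proof}
If $Y$ contains no ball of radius $r$, then each point of $Y$ is within $r$ of the nowhere dense definable set $\bd(Y)$.
Then $\dimca(Y) \leq d-1$ by Fact~\ref{fact:metric}(1) and Lemma~\ref{lem:upper}.
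This proves (1).

For (2), let $Z$ be the nowhere dense set $\bigcup_i \bd(U_i)$.
Fix $r \geq 1$ and suppose $B(x,R) \subseteq U$ with $R > r$.
Suppose that every ball of radius $r$ contained in $B(x,R)$ meets $Z$.
Then doubling the radii in any cover of $Z \cap B(x,R)$ by $r$-balls gives a cover of $B(x,R-r)$.
By Lemma~\ref{lem:upper},
$$ (R-r)^d \leq (2r)^d \mathscr{M}(r, Z \cap B(x,R)) \leq C(2r)^d(R/r)^{d-1/2}, $$
where $C$ depends only on $Z$.
This fails for large $R$.
So $U$ contains a ball of radius $r$ disjoint from $Z$.
This ball meets some $U_i$ and, being connected, is contained in it.
The same $i$ works for arbitrarily large $r$.
\end{proof}

\begin{Lem}\label{lem:section}
Suppose $X \subseteq \R^n$ is closed and definable, $T : \R^n \to \R^d$ is linear, and $T(X)$ is large.
Then there are a large definable open $U \subseteq \R^d$ and a continuous definable $f : U \to X$ with $T \circ f = \mathrm{id}_U$.
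\end{Lem}

\noindent
This is a global form of the selection theorem \cite[Proposition 5.5]{FHW}.

\begin{proof}
We first observe that a definable lower semicontinuous function $\psi : V \to \R$ on a definable open set is continuous on a dense definable open subset of $V$.
Indeed, its set of discontinuities is meager.
It is also $D_\Sigma$, being the union of the compact sets consisting of those $y$ such that $\|y\| \leq r$, $B(y,s) \subseteq V$, and $\psi$ has oscillation at least $s$ at $y$.
So it is nowhere dense by Fact~\ref{fact:typeA}(1).

Let $\phi_0(x) := \|x\|$ and let $\phi_1,\ldots,\phi_n$ be the coordinate functions on $\R^n$.
Let $U_0$ be the interior of $T(X)$ and let $X_0 := X \cap T^{-1}(U_0)$.
We construct definable dense open subsets $U_1 \supseteq \cdots \supseteq U_{n+1}$ of $U_0$ and definable sets $X_0 \supseteq X_1 \supseteq \cdots \supseteq X_{n+1}$ such that $T(X_i) = U_i$ and $X_i$ is closed in $T^{-1}(U_i)$.
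Given $U_i$ and $X_i$ with $i \leq n$, put
$$ \psi_i(y) := \inf\{ \phi_i(x) : x \in X_i,\ T(x) = y \} \quad \text{for} \quad y \in U_i. $$
Consider a sequence in $X_i$ on which $\phi_i$ is bounded above and whose image under $T$ converges to some $y \in U_i$.
This sequence is bounded.
For $i=0$ that is clear, and for $i \geq 1$ it holds because the construction makes $\psi_0$ continuous on $U_1$ and gives $\|x\| = \psi_0(T(x))$ on $X_1$.
So the sequence has a limit point in $X_i \cap T^{-1}(y)$.
It follows that the infimum is attained and that $\psi_i$ is lower semicontinuous.
Let $U_{i+1}$ be a dense definable open subset of $U_i$ on which $\psi_i$ is continuous, and let
$$ X_{i+1} := \{ x \in X_i : T(x) \in U_{i+1},\ \phi_i(x) = \psi_i(T(x)) \}. $$

Finally let $U := U_{n+1}$ and $f := (\psi_1,\ldots,\psi_n)|_U$.
Then $f(y)$ is the unique point of $X_{n+1}$ above $y$, and $U$ is large by Lemma~\ref{lem:large}(2).
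\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The implication $(1) \Rightarrow (2)$ follows from Lemma~\ref{lem:project} and Lemma~\ref{lem:large}(1).

$(2) \Rightarrow (3)$.
Take $f : U \to X$ as in Lemma~\ref{lem:section}.
For each coordinate projection $\pi : \R^n \to \R^d$, let $U_\pi$ be the definable open set of points of $U$ having a neighborhood on which
\begin{equation}\label{eq:lip}
\| f(z) - f(z') \| \leq (d+1) \| \pi f(z) - \pi f(z') \| \quad \text{for all } z,z'.
\end{equation}
Suppose $f$ is $C^1$ near $y$.
Its derivative $D$ at $y$ has rank $d$, as $T \circ f = \mathrm{id}_U$.
Choose $\pi$ so that $|\det(\pi D)|$ is maximal.
Then $\pi D$ is invertible, and Cramer's rule shows that each row of $D$ is a combination of the rows of $\pi D$ with coefficients in $[-1,1]$.
So $\|Dv\| \leq d\|\pi Dv\|$ for all $v$.
Since $f(z) - f(z') = D(z-z') + o(\|z-z'\|)$ as $z,z' \to y$, we get $y \in U_\pi$.
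By Fact~\ref{fact:typeA}(3) the union of the $U_\pi$ is therefore dense in $U$, and by Lemma~\ref{lem:large}(2) we may fix $\pi$ such that $U_\pi$ is large.

Let $F := \{ y : B(y,1) \subseteq U_\pi \}$, a large closed definable set, and let $h := \pi \circ f|_{U_\pi}$.
We show that $h(F)$ is large.
Put $\kappa := (d+1)\|T\|$.
By \eqref{eq:lip}, the inequality $\|z-z'\| \leq \kappa\|h(z)-h(z')\|$ holds locally on $U_\pi$.
In particular $h$ is locally injective, so it is an open map by invariance of domain.
Suppose $\cB(y,2\kappa r) \subseteq F$ and $w \in B(h(y),r)$.
Let $z$ minimize
$$ \| h(z) - w \| + \frac{\|z-y\|}{2\kappa} $$
on $\cB(y,2\kappa r)$.
The minimum is less than $r$, so $z$ is an interior point of this ball.
If $h(z) \neq w$, then openness gives $z'$ arbitrarily close to $z$ such that $h(z')$ lies on the segment from $h(z)$ to $w$, at some distance $\tau > 0$ from $h(z)$.
Passing from $z$ to $z'$ lowers the first summand by $\tau$ and raises the second by at most $\tau/2$, which is impossible.
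So $B(h(y),r) \subseteq h(F)$, and $h(F)$ is large.

The definable set $X' := f(F) \subseteq X$ is closed, as $X' = \{ x \in T^{-1}(F) : f(T(x)) = x \}$.
Its image $\pi(X') = h(F)$ is large.
Applying Lemma~\ref{lem:section} to $X'$ and $\pi$ gives a large open $V$ and a continuous definable $g : V \to X'$ with $\pi \circ g = \mathrm{id}_V$.
Now $g = f \circ T \circ g$, and $T \circ g$ is continuous with values in $U_\pi$.
So $g$ is locally $(d+1)$-Lipschitz by \eqref{eq:lip}, and hence $(d+1)$-Lipschitz on every ball contained in $V$.

$(3) \Rightarrow (4)$.
Suppose $\asdim(X) < d$.
Take a cover of $X$ by sets of uniformly bounded diameter of which at most $d$ meet any ball of radius one.
The open $1$-neighborhoods of these sets have diameter at most some $r$, and no point lies in more than $d$ of them.
Pull them back along a section $g$ as in (3), defined on a closed cube of side greater than $r$.
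As $\pi$ is $1$-Lipschitz, we obtain an open cover of a $d$-dimensional cube in which no set meets two opposite faces and no point lies in more than $d$ sets.
This contradicts the Lebesgue covering theorem.

The implication $(4) \Rightarrow (1)$ follows from Fact~\ref{fact:metric}(3).
For the final claim, the same fact gives $\asdim(X) \leq \dimca(X)$.
If $\dimca(X) > 0$, then $(1) \Rightarrow (4)$ with $d = \lceil \dimca(X) \rceil$ gives the reverse inequality.
\end{proof}

\noindent
Theorem~\ref{thm:any} follows by applying Theorem~\ref{thm:structure} to $\cl(E)$ in $(\rvec,E)$ and using Fact~\ref{fact:metric}(1).

\end{document}
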